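\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\de}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title[Exact realisation of infinite spectra]{Exact realisation of infinite spectra by Laplacians on thin branched surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which sequences $0=\lambda_0<\lambda_1\le\lambda_2\le\dots\to\infty$ form the entire spectrum, with multiplicities, of the Neumann Laplacian on a connected Riemannian manifold of dimension at least two. It is necessary and sufficient that, for some $c,\ell>0$ and all large $k$, the interval $[k,k+\ell]$ contains at least $ck$ of the numbers $\sqrt{\lambda_j}$. Every such sequence is realised by a smooth incomplete surface of finite area, assembled from thin cones and handles along an infinite graph.
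\end{abstract}
\maketitle

\section{Introduction}

Thin branched manifolds allow one to carry spectral properties over from graphs to geometry. Their Neumann Laplacians converge to Kirchhoff operators on the underlying graph \cite{RS,KZ,EP05}. Exner and Post showed that scaled potentials produce other vertex couplings \cite{EP09}, and later, using \cite{CET}, that all self-adjoint couplings can be reached if magnetic fields and changes of topology are admitted \cite{EP13}. These results are approximations, and they control the spectrum on bounded energy intervals. Behind them lies a more basic question: which model operators are \emph{exactly} Laplacians, at all energies? For operators with compact resolvent, this asks which sequences are spectra.

For a bounded part of the spectrum the answer is classical. Colin de Verdi\`ere \cite{CdV} prescribed finitely many eigenvalues by thickening a complete graph and using the stability of its spectrum; see \cite{Loh,Muk,CLZ} for versions with further geometric constraints. Hempel, Seco and Simon \cite{HSS} prescribed the essential spectrum of a Neumann Laplacian, and a bounded part of the discrete spectrum can be prescribed along with it \cite{HKP}. We refer to \cite{BK} for a survey. The obstacle to going further is that each piece of manifold inserted to create one eigenvalue brings infinitely many others, with the density given by Weyl's law.

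In this paper we characterise the full spectra. The Neumann Laplacian $\Delta_M\ge0$ of a Riemannian manifold, not necessarily complete, is the operator of the form $\norm{\de u}^2$ on all of $H^1(M)$. We show that a sequence $T$ of numbers $0=\lambda_0<\lambda_1\le\lambda_2\le\dots\to\infty$ is the spectrum of $\Delta_M$ for some connected $M$ of dimension at least two if and only if there are $c,\ell>0$ with
\begin{equation}\label{W}
 \#\{j: k\le\sqrt{\lambda_j}\le k+\ell\}\ge ck\qquad\text{for all large }k,
\end{equation}
cf.\ Theorem~\ref{main}. In that case $M$ can be taken to be a surface. The multiplicities are arbitrary, and no asymptotic law is assumed. Thus there is a surface with the spectrum $0,1,2,3,\dots$, and every closed connected manifold of higher dimension is isospectral to a surface. For a quantum graph with any vertex coupling and a simple ground state, the ideal thickened graph, with all its transverse modes, is unitarily equivalent up to a shift to a Laplacian without potentials (Corollary~\ref{cor}).

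Necessity is a quick consequence of the local Weyl law. For sufficiency we work with networks made of a surface and an infinite weighted graph. The graph contains oscillators which detect every high-frequency state of the surface. A second part of the graph uses them to move all eigenvalues onto $T$. We then convert finite portions of the graph into surface and retune after each conversion. The central estimate says that $O(k)$ oscillators per unit frequency interval suffice, with constants that do not deteriorate during this process.

Several ingredients are borrowed. Tuning through complete graphs comes from \cite{CdV}, and families of oscillators acting as a damping come from \cite{CL}. Our central estimate has the form of the resolvent test for observability \cite{BZ} and rests on Rellich's identity. That many small handles produce a non-local term is known from homogenisation, see \cite{No,Kh} and, for related limits, \cite{AP}. Our convergence argument is of the type used in \cite{KS}.

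The networks and the operations on them are described in Section~\ref{models}. Section~\ref{observation} contains the central estimate and Section~\ref{tuning} the tuning. In Section~\ref{realisation} we pass to the limit surface.

\section{The network and surface models}\label{models}

We use absolute constants $\Gamma,C_1,L,C_2$ (large) and $\theta,\eps,W$ (small). They are fixed in the order $\Gamma,\theta,C_1,L,C_2,\eps,W$, and depend neither on $T$ nor on the stage of the construction. A constant denoted by $C$ may depend on the stage.

\subsection{Networks}
A \emph{network} consists of a compact surface $X$, possibly empty or disconnected, countably many \emph{nodes} $a$ with masses $m_a>0$, and \emph{links}. The area of $X$ plus the total mass will always be less than $1$. A state $\psi$ is a square integrable function on the union of $X$ and the nodes, and we write $u=\psi|_X$. A link is a finite measure $\kappa$ on pairs of points. The Hamiltonian $H$ is associated with the form
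\[
 \norm{\de u}^2+\sum_\kappa\iint|\psi(x)-\psi(y)|^2\,\de\kappa(x,y)
\]
on the states of finite energy. Most links have the form $c\,\nu\otimes\nu'$ with probability measures $\nu,\nu'$, and we call $c$ the \emph{conductance}. A \emph{terminal} is the point mass at a node or the normalised arc length on a component of $\bd X$. We put $\nu(\psi)=\int\psi\,\de\nu$.

If $\mu=\sum\alpha_a\delta_a$ and $\mu'=\sum\beta_b\nu_b$ are real combinations of nodes and of terminals, both of total mass zero, then
\begin{equation}\label{polar}
 2\Re\mu(\psi)\overline{\mu'(\psi)}=-\sum_{a,b}\alpha_a\beta_b\int|\psi(a)-\psi|^2\,\de\nu_b.
\end{equation}
So such terms can be produced by changing conductances. The difficulty is to keep the conductances positive.

\begin{lemma}\label{nested}
Let nodes $0,\dots,l$ have total mass $m$, and let $t_1\le\dots\le t_l$ be real. There are conductances $c_{ab}\ge t_1m_am_b/m$ for which the Hamiltonian has the eigenvalues $t_1,\dots,t_l$ on the functions of mean zero.
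\end{lemma}
\begin{proof}
Take $\sum_i(t_i-t_{i-1})P_i$, where $t_0=0$ and $P_i$ projects onto the functions of mean zero supported in $S_i=\{i-1,\dots,l\}$. The conductances of $P_i$ are $m_am_b/m(S_i)$ for $a,b\in S_i$.
\end{proof}

\subsection{Surfaces and handles}\label{handles}
Our surfaces have finitely many conical points and carry a vector field $F$ with $|F|\le1$. The basic piece is the cone $\de\rho^2+\rho^2\de s^2$, $0\le\rho\le1$, $s\in\mathbb R/\alpha\mathbb Z$, with $F=\rho\bd_\rho$. Neighbourhoods of its apex and of its boundary circle are left unchanged at each stage.

An interior point is \emph{regular} if it has a conformal coordinate $\zeta$, with $t=\Re\zeta$, in which
\[
 F=\bd_t,\qquad g=\e^{2\varphi(t)}|\de\zeta|^2,\qquad \varphi'\ge1,\quad\varphi<0.
\]
There $\dive F\ge2$, and the tensor $\mathcal S_F=\mathcal L_Fg-(\dive F)g$ vanishes. All interior points will be regular, except for the conical points and finitely many closed \emph{transition annuli}. On these we require
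\begin{equation}\label{field}
 \dive F\ge1,\qquad|\mathcal S_F|\le\theta.
\end{equation}

Let $x_1,x_2$ be regular points with $|F(x_1)|<|F(x_2)|$, with centred coordinates $\zeta_1,\zeta_2$. Let $N$ be large and $r=\e^{-cN}$. We attach a \emph{handle} by removing the discs $|\zeta_i|\le r/2$ and gluing by $\zeta_1\zeta_2=r^2$. Put
\[
 \omega=\de\zeta_1+\de\zeta_2-10r\frac{\de\zeta_1}{\zeta_1},\qquad
 t=\Re(\zeta_1+\zeta_2)-10r\log\frac{|\zeta_1|}r .
\]
On the handle we use the field with $\omega(F)=1$ and the metric $\e^{2\varphi}|\omega|^2$, where $\varphi=\varphi_i(t)$ on side $i$. Across the waist $r/2\le|\zeta_1|\le2r$ the function $t$ passes from below $-r$ to above $r$. There we take $\varphi=(1-\chi)\varphi_1+\chi\varphi_2$ with an increasing cut-off $\chi(t/r)$. Since $\varphi_2>\varphi_1$, we retain $\varphi'\ge1$. The two zeros of $\omega$ are conical points, which we call \emph{tips}.

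On the transition annuli $N^{-2}/2\le|\zeta_i|\le N^{-2}$ we interpolate to the old conformal factor and field. The difference is exponentially small in $C^1$, so \eqref{field} holds. We call the discs $|\zeta_i|\le N^{-2}$ the \emph{feet} of the handle.

\subsection{Baths and blocks}
A \emph{bath} is attached to a boundary circle or to $X$. Integrals below refer to arc length or area accordingly. For each integer \emph{frequency} $n$ in some range, it has a weight $a_n\ge0$ and a finite partition of unity $(\chi_b)$ on the support of $a_n$. Each $b$ is a node with value $y_b$, mass $m_b=n^{-2}\int a_n\chi_b$ and link energy $\int a_n\chi_b|u-y_b|^2$. Write $y_n=(y_b)$ and
\[
 (A_nu)_b=\frac{\int a_n\chi_bu}{\int a_n\chi_b},\qquad \hat y_n=\sum_b y_b\chi_b,\qquad Q_nu=\widehat{A_nu}.
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
 n\norm{A_nu}\le\norm{a_n^{1/2}u},\qquad\norm{a_n^{1/2}\hat y_n}\le n\norm{y_n}.
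\end{equation}
We use three kinds of baths, each starting at a very high frequency.

\emph{Wall baths.} On a boundary circle of length $\alpha$ take $a_n=1$. The $\chi_b$ are $\lceil\Gamma\alpha n\rceil$ equidistant translates of a multiple of $|\sum_\xi(1-|\xi|/\Gamma n)_+\e^{\mathrm i\xi s}|^2$, where $\xi\in2\pi\alpha^{-1}\mathbb Z$. The quadrature at these points is exact for products of two such polynomials. Hence $Q_n$ is a Fourier multiplier $q_n$, the square of the normalised autocorrelation of the tent function. Consequently
\begin{equation}\label{mult}
 0\le1-q_n(\xi)\lesssim\min\{1,(\xi/\Gamma n)^2\},\qquad|q_{n+1}-q_n|\lesssim1/n,
\end{equation}
with constants independent of $\Gamma$.

\emph{Ring baths.} On a cone, given a large $\sigma$, put $\Omega=\sigma/\theta$ and $a_n=\theta(2-n/\Omega)$. Use those $n\ge\sigma^{1/10}$ for which $a_n\ge n^{-1/20}$. The $\chi_b$ are the indicators of $\lceil\min\{2n,\Omega\}/\theta\rceil$ concentric rings of equal width.

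\emph{Tip baths.} For a family of $N$ handles attached together, let $d(x)$ be the distance to their tips, and put
\begin{equation}\label{tipweight}
 \bar a_n=\min\{1,n^{1/20}N^{-10}\}\,n^{0.9}(1+n^{0.9}d)^{-3}.
\end{equation}
Divide a neighbourhood of the tips into cells of diameter at most $Ch$, area at least $h^2/C$ and Poincar\'e constant at most $Ch^2$, where $h=n^{-1.02}$. This is possible uniformly in $N$, because the handles are uniformly bi-Lipschitz to parts of scaled copies of one surface with two Euclidean ends. For $h\gg r$ one cuts each handle at its waist. Keep the cells on which $\sup\bar a_n\ge n^{-1/20}$. Let the $\chi_b$ be their indicators, and let $a_n=\bar a_n$ on them. Then only $n\ge N^{10}$ occurs, the cells lie within $n^{-0.58}$ of the tips, and there are at most $CNn^{0.88}\le Cn^{0.98}$ of them.

The total length of $\bd X$ is less than $2$. We make the ranges of different ring baths disjoint, and take $N$ so large that the $i$-th tip bath has at most $2^{-i}n$ nodes of frequency $n$. Altogether, then,
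\begin{equation}\label{count}
 \#\{\text{bath nodes of frequency }n\}\le C_1n,\qquad n^{-4.2}\le m_b\le n^{-3}.
\end{equation}
All rings and cells have area at least $n^{-2.1}$.

Each frequency $n$ which occurs has a \emph{block}. It consists of one \emph{light} node of mass $n^{-5}$ for each bath node $b$ of that frequency, and at most $C_2n$ \emph{inner} nodes of equal masses adding up to $C_2n^{-4}$. Here $C_2\ge C_1$. A light node is linked to its bath node with conductance $\theta n(m_bn^{-5})^{1/2}$. All nodes of the block are linked to each other. They are also linked, with conductances $c_a$ comparable to $n^2m_a$, to the \emph{anchor} $\nu_0$, a finite convex combination of terminals common to all blocks.

The state space of the block is $\mathbb Ce_n\oplus\mathcal L_n\oplus\mathcal D_n$. Here $e_n$ is the normalised constant, and $\mathcal D_n$ consists of the functions of mean zero on the inner nodes. Let $\Lambda$ be the restriction to the light nodes, identified isometrically with the bath nodes. It is invertible on $\mathcal L_n$, with $\norm{\Lambda^{-1}}\le\sqrt2$. For a state $w$ of the block, the energy of the links just described is
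\begin{multline}\label{block}
 \langle w,B_nw\rangle-2\theta n\Re\langle y_n,\Lambda w\rangle+\langle y_n,\delta_ny_n\rangle\\
 -2\Re\sum_ac_aw(a)\overline{\nu_0(\psi)}+\sum_ac_a\nu_0(|\psi|^2),
\end{multline}
with a symmetric matrix $B_n$ and $\delta_n=\theta n^{-3/2}m_b^{-1/2}\le n^{0.6}$.

A \emph{system} is a network with finitely many baths, including a wall bath on each boundary circle and a tip bath for each family of handles. The baths and blocks are required to have the above form only for $n\ge m$, where $m$ may be increased at will. The remaining nodes and links are finite in number and are called \emph{exceptional}. An exceptional link is a product of two measures, each a node, a bounded density on $\bd X$ or an $L^3$ density on $X$, or else it has a smooth kernel on $X\times X$. No link charges a transition annulus.

We also need the operator $K$ obtained by \emph{switching off} all blocks. This means that in \eqref{block} we replace $B_n$ by $n^2$, remove the $e_n$-component of $w$ from the second term, and drop the last two terms. For $n<m$ we subtract the same quadratic expression from the form, with terminal averages in place of nodes that have been converted into cones. For $n\ge m$ the space $\mathbb Ce_n\oplus\mathcal D_n$ now splits off, and we omit it. The component of a state in $\mathcal L_n$ is denoted by $z_n$. Increasing $m$ only adds a finite-dimensional direct summand to $K$.

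\subsection{Conversion of the graph into a surface}
We use four operations. Each depends on a parameter tending to a limit.
\begin{enumerate}
\item[(A)] Replace an exceptional node by a cone whose area is its mass. In all links and in $\nu_0$, replace the node by the terminal on the boundary circle. Add the link of the cone to itself with energy $\min_c\int\sigma\rho^{-1/2}|u-c|^2$. Add a ring bath and a wall bath, both starting at $\sigma^{1/10}$. Here $\sigma\to\infty$.
\item[(B)] In an exceptional link, spread the densities on $\bd X$ uniformly over a collar whose width tends to zero.
\item[(C)] Approximate a sum of exceptional links with densities on $X$ by a smooth kernel $\kappa\ge0$, compactly supported in the set of pairs of regular points with $|F(x)|<|F(y)|$. The marginals of the error are to tend to zero in $L^3$. This is done by ordering the pairs, truncating and mollifying, since the level sets of $|F|$ are null.
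\item[(D)] Replace such a kernel by $N$ handles with $\pi/\log(1/r)=\norm\kappa_1/N$, and add their tip bath. The pairs of base points are equidistributed with respect to $\kappa$, and all $2N$ points are at least $cN^{-1/2}$ apart. The other exceptional densities on $X$, assumed bounded, are restricted to the complement of the feet. We first increase $m$ so that the old baths with $n\ge m$ avoid the support of $\kappa$. Here $N\to\infty$.
\end{enumerate}
We embed all state spaces isometrically in one Hilbert space. A node corresponds to the constants on its cone, and changes of the area form are compensated by square roots of densities. Resolvents are extended by zero.

Conductances between terminals will be allowed to vary in bounded complex sets. For all but finitely many of them, the variation will be at most half of a positive reference value.

\begin{lemma}\label{conv}
In each operation, assume that every fixed conductance between terminals converges to its value in the original system. Then $H$ and $K$ converge in the norm resolvent sense to the original operators. The same holds for the finite networks obtained by deleting all nodes of frequency at least $m'$, and these networks converge to the full one as $m'\to\infty$. All resolvents are compact.
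\end{lemma}
\begin{proof}
Uniformly in each operation we have
\begin{equation}\label{sob}
 \norm u_{\bd X}^2\le C\norm u\,\norm u_{H^1},\qquad\norm u_{L^4}\le C\norm u_{H^1}.
\end{equation}
In (D) this follows by extending $u$ from each half of a handle over the missing disc. Hence the forms are uniformly sectorial. It therefore suffices to check two facts. First, a sequence of states bounded in form norm has a subsequence converging in $L^2$ to a state of finite energy. Second, each $\phi$ in a core has approximants for which the mixed forms converge along this subsequence.

On a set bounded in form norm, the nodes of frequency at least $m'$ carry uniformly small norm. Indeed, $\norm{y_n-A_nu}^2$ and $\norm{w-\nu_0(\psi)}^2$ are bounded by $Cn^{-2}$ times the corresponding link energies, and $\norm{A_nu}^2\le Cn^{-1.1}\norm u_{H^1}^2$. Together with \eqref{sob} and Rellich's compactness theorem, this gives the first fact, including convergence of the traces on $\bd X$. In (A) the limit is constant on the new cone.

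As a core take the states that are smooth on $X$, constant near the conical points, and satisfy $y_n=A_n\phi$ and $w=\nu_0(\phi)$ for large $n$. For $K$ the last condition becomes $z_n=0$. To see that this is a core, note that the choice $y_n=A_nu$ minimises the bath energy, that this minimum summed over $n$ is at most $C\norm u^2_{H^1}$, and that the links in \eqref{block} have total conductance $O(n^{-2})$. One can therefore truncate a state, modify it at high frequencies and smooth it. For a state in the core, the energy at frequency $n$ is $O(n^{-1.1})$, by \eqref{mult} and the Poincar\'e inequality on cells. The same bound holds uniformly for the approximants below. So only finitely many links need attention.

In (A) extend $\phi$ as a constant over the new cone. In (B) and (C) keep $\phi$. In (D) make $\phi$ constant near the boundaries of the feet, and linear in $\log|\zeta_1|$ along each handle. A handle then contributes $(1+o(1))\norm\kappa_1/N$ times the product of the increment of $\bar\phi$ and the increment of the circular mean of $u$. The mean over the boundary of a foot differs from the mean over the concentric disc of radius $cN^{-1/2}/3$ by $O(\sqrt{\log N})$ times the norm of $\de u$ on that disc. These discs are disjoint. Hence the sum over the handles converges to the form of the link $\kappa$. The statements about finite networks follow from the same argument.
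\end{proof}

\section{Observation of high-frequency states}\label{observation}

The next estimate says that a state of frequency near $n$ is controlled by its component in $\mathcal L_n$, a space of dimension $O(n)$.

\begin{theorem}\label{obs}
There are absolute constants $\Gamma,\theta,L$ such that every system satisfies
\begin{equation}\label{obseq}
 \norm\psi+\norm u_{\bd X}\le L\bigl(\norm{z_n}+k^{-1}\norm{(K-k^2)\psi}\bigr)
\end{equation}
for $\psi\in\operatorname{dom}K$, $|k-n|\le2/3$ and $k\ge k_0$. In each of the operations, $k_0$ can be chosen independently of the parameter once the latter is close to its limit. In {\rm(B)} we assume that the conductance is below a positive bound depending only on $X$ and the two densities.
\end{theorem}

In this section $\lesssim$ hides absolute constants independent of $\theta$. A term $o(1)$ is arbitrarily small when $k$ is large and the parameter is close to its limit, with no relation between the two. We write $n_*$ for the integer in \eqref{obseq} and normalise
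\[
 \norm\psi+\norm u_{\bd X}+k^{-1}\norm{(K-k^2)\psi}=1.
\]
Pairing $(K-k^2)\psi$ with $\psi$ shows that $\norm{\de u}^2$, the bath energy and the energy of the new link in (A) are $\lesssim k^2$.

\subsection{Elimination of the nodes}
The $\mathcal L_n$-component of $(K-k^2)\psi$ is $(n^2-k^2)z_n-\theta n\Lambda^*y_n$. Let $\eta$ be the bracket in \eqref{obseq}. We obtain
\begin{equation}\label{light}
 \norm{y_{n_*}}\lesssim\eta/\theta,\qquad\sum_n(1+n/k)^2\norm{z_n}^2\lesssim(\eta+\theta)^2.
\end{equation}
The exceptional nodes carry norm $o(1)$, by their equations. The exceptional links produce sources of size $o(k)$ in $L^2(X)$ and $L^2(\bd X)$. For $L^3$ densities this uses $\norm u_{L^6}\le Ck^{2/3}$.

The terms $\delta_ny_n$ also have total norm $o(k)$. For $n\le k$ this is clear. For $n>k$ write $y_n=(y_n-A_nu)+A_nu$. The first part contributes $O(k^{0.6})$, by the energy bound. For the second, $\norm{\delta_nA_nu}^2\le n^{-3}\sum_b|(A_nu)_b|^2\le Cn^{-1.45}k^2$, by H\"older's inequality, \eqref{count} and \eqref{sob}.

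The new link in (B) exerts a force in the collar of norm at most $Cc\sqrt k$ in $L^1_\rho L^2_s$, where $c$ is its conductance. Apply $(\Delta+k^2)^{-1}$ to this force, with Dirichlet conditions on a fixed collar. For each Fourier mode the Green function is at most $Ck^{-1}\e^{-k|\rho-\rho'|}$. So the result has norm at most $Cc/k$ and normal derivative at most $Cc\sqrt k$. We cut it off and correct $u$ by it. This leaves the trace and all $A_nu$ unchanged, and replaces the force by sources of norm at most $Cck\le\theta^2k$.

Move all these terms, and the couplings $\theta n\Lambda z_n$, to the right-hand side. What remains is $(n^2-k^2)y_n=n^2A_nu+f_n$, together with the Helmholtz equation for $u$. The latter contains the bath forces $\sum_na_n(u-\hat y_n)$, the new link in case (A), and sources $f\in L^2(X)$, $f_\bd\in L^2(\bd X)$. We have
\begin{equation}\label{E}
 E:=\norm{y_{n_*}}+k^{-1}\bigl(\norm f+\norm{f_\bd}+\norm{(f_n)}\bigr)\lesssim\min\{1,\ \eta/\theta+\theta^2+o(1)\}.
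\end{equation}
We shall prove
\begin{equation}\label{goal}
 \norm u^2+\norm u_{\bd X}^2+\norm y^2\lesssim E^2/\theta+\theta+o(1).
\end{equation}
With \eqref{light} and \eqref{E} this gives $1\lesssim\eta^2/\theta^3+\theta+o(1)$, and the theorem follows for small $\theta$.

For a wall or ring bath put $a=1$, and for a tip bath put $a=\bar a_k$. Then
\begin{equation}\label{ratio}
 a_n\le\max\{(k/n)^{1.8},(n/k)^{0.95}\}\,a,
\end{equation}
and the same holds for $\bar a_n$. The sum over $n\ne n_*$ of this factor times $n^2/(n^2-k^2)^2$ is bounded. Solving the node equations for $n\ne n_*$ and using \eqref{CS}, we find
\begin{gather}
 \sum_na_n(u-\hat y_n)=\sum_na_nu-\sum_{n\ne n_*}\frac{n^2a_nQ_nu}{n^2-k^2}+\mathsf r,\qquad\norm{a^{-1/2}\mathsf r}\lesssim kE,\label{force}\\
 \norm{a_{n_*}^{1/2}Q_{n_*}u}\lesssim E,\qquad\norm y\lesssim E+\norm{a^{1/2}u}.\label{seen}
\end{gather}
The two series in \eqref{force} are summed together, term by term. Each bath uses only its own part of $E$, so these bounds can be added in squares. We will also use the cancellation
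\begin{equation}\label{pv}
 \Bigl|\sum_{k/2<n\le2k,\ n\ne n_*}\frac{n^2c_n}{n^2-k^2}\Bigr|\lesssim k\sup|c_n|+k^2\sup|c_{n+1}-c_n|,
\end{equation}
obtained by pairing $n_*\pm j$.

\emph{Wall baths.} Suppose that the bath starts below $k/2$. By \eqref{mult} and \eqref{pv}, the series in \eqref{force} is a Fourier multiplier of size $\lesssim k+|\xi|/\Gamma$. For large $\Gamma$ the boundary condition is therefore elliptic, and $u|_{\bd X}\in H^1$. Moreover, \eqref{seen} controls the modes with $|\xi|\le c\Gamma k$. Hence both $k\norm u_{\bd X}$ and $\norm{\bd_\rho u}_{\bd X}$ are $\lesssim kE+\Gamma^{-1}\norm{\bd_su}_{\bd X}$. We fix $\Gamma$ so that
\begin{equation}\label{wall}
 k^2\norm u_{\bd X}^2+\norm{\bd_\rho u}_{\bd X}^2-\tfrac1{10}\norm{\bd_su}_{\bd X}^2\lesssim k^2E^2.
\end{equation}

\emph{Tip baths.} In \eqref{tipweight} replace $d$ by its minimum with a small constant depending on the stage. This does not affect the baths for large $m$. From now on let $a$ be the sum of the weights $\bar a_k$ of all tip baths, and let $V$ be the sum of their $\bar a_n$ over $n\le k/2$. Put
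\[
 |v|_a^2=\int a\,(|v|^2+k^{-2}|\de v|^2).
\]
We have $a\le Ck^{0.9}$ and $|\de a|\lesssim k^{0.9}a$, and $a\le Ck^{-1.8}$ near $\bd X$. From \eqref{ratio} we get $V\le Ck^{1.9}$ and $|\de V|\lesssim k^{1.9}a$.

We claim that, up to an $L^2$ source of size $o(k)$, the force of the tip baths is $Vu+\mathsf g$, where
\begin{equation}\label{weak}
 |\mathsf g(v)|\lesssim k(E+|u|_a)|v|_a.
\end{equation}
For $n\le k/2$ the terms with $Q_n$ are bounded by $(n/k)^{0.2}|u|_a|v|_a$, up to a constant. For $k/2<n\le2k$ we replace $Q_nu$ by $u$, at the cost of $Ck^{0.96}\log k\,|u|_a|v|_a$, and apply \eqref{pv}. In these two ranges, replacing $a_n$ by $\bar a_n$ in the scalar sums costs an $L^2$ source of size $Ck^{0.95}\log k$. For $n>2k$, the Poincar\'e inequality bounds the $n$-th term by
\[
 (n/k)^{0.95}k^2\,(Cn^{-2.04}+2n^{-2})\,|u|_a|v|_a.
\]
Summation proves \eqref{weak}.

By \eqref{seen} and the Poincar\'e inequality, $\norm{a^{1/2}u}\lesssim E+o(1)(1+|u|_a)$. Now test the equation with $au$, cut off near $\bd X$. Since $V\ge0$ and $|au|_a\le Ck^{0.9}|u|_a$, this gives $\int a|\de u|^2\lesssim k^2\int a|u|^2+o(k^2)(1+|u|_a^2)$. Therefore
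\begin{equation}\label{tip}
 |u|_a\lesssim E+o(1).
\end{equation}

Finally we make the source square integrable. Let $(\Delta+k^2)u_1=-\mathsf g$ with Neumann conditions. Testing with $u_1/a$ gives
\[
 \int a^{-1}(|\de u_1|^2+k^2|u_1|^2)\lesssim(E+o(1))^2.
\]
Thus $\norm{u_1}$, $k^{-1}\norm{\de u_1}$ and $|u_1|_a$ are $o(1)$. We cut $u_1$ off near $\bd X$ and subtract it from $u$. Then \eqref{wall} and \eqref{tip} persist, and away from the new cone of case (A) we have
\begin{equation}\label{helm}
 (\Delta-k^2+V)u=f+f',\qquad\norm f+\norm{a^{-1/2}f'}\lesssim k(E+o(1)).
\end{equation}

\subsection{The Rellich identity}
Let $(\Delta-k^2+V)u=h$, and let $F'=\chi F$ with $\chi=0$ near the tips and $\chi=1$ near $\bd X$. Multiplication by $F'\bar u$ and integration by parts give
\begin{multline}\label{rellich}
 \int\dive\bigl((k^2-V)F'\bigr)|u|^2+\int\mathcal S_{F'}(\nabla u,\nabla\bar u)+\norm{\bd_su}_{\bd X}^2\\
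 =2\Re\int h\,F'\bar u+\norm{\bd_\rho u}_{\bd X}^2+\int_{\bd X}(k^2-V)|u|^2.
\end{multline}
An apex contributes nothing, because $F$ vanishes linearly there.

Suppose first that the minimum in \eqref{tipweight} equals $1$ at $n=k$ for every tip bath. Choose $\chi$ passing from $0$ to $1$ at distance about $k^{-0.9}$ from the tips. Then $1-\chi$ and $|\de\chi|$ are $\lesssim a$. The terms containing $1-\chi$, $\de\chi$, $\de V$ or $f'$ are $\lesssim k^2(E+o(1))^2$, by \eqref{tip} and \eqref{helm}. The term with $\chi\mathcal S_F$ is $\lesssim\theta k^2$, and the term with $f$ is $\lesssim k^2(E+o(1))$. Using \eqref{field} and \eqref{wall}, we arrive at
\begin{equation}\label{done}
 k^2\norm u^2+\norm{\bd_su}^2_{\bd X}\lesssim k^2\bigl(E^2/\theta+\theta+o(1)\bigr).
\end{equation}
With \eqref{wall} and \eqref{seen} this yields \eqref{goal}. This settles a fixed system, the operations (B) and (C), the old part of the surface in (A), and (D) for $k\ge N^{200}$.

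\subsection{New handles}
In (D) let $k\le N^{200}$. We transplant the solution of \eqref{helm} to the surface without the new handles. Here $r$ is exponentially small, whereas all sources are bounded by powers of $N$.

The part $|\zeta_1|,|\zeta_2|\le r^{1/4}$ of a handle is conformally a cylinder. On it, $u$ is harmonic up to the solution of a Dirichlet problem whose gradient has norm $O(r^{1/4}N^C)$. Expand the harmonic part in a Fourier series. On the annuli $\sqrt r\le|\zeta_i|\le2\sqrt r$ we obtain, in the scale invariant $H^1$ norm,
\begin{equation}\label{neck}
 u=\alpha_i+q_i\log|\zeta_i|+O(r^{1/5}),\qquad q_2=-q_1,\quad\alpha_2-\alpha_1=2q_1\log r.
\end{equation}

Let $d_N=cN^{-1/2}/3$, and let $\varrho$ be the distance to a base point in the old metric. If $kd_N\ge1$, put $G=\frac\pi2J^{-1/2}Y_0(k\varrho)$, where $J$ is the area density in normal coordinates and $Y_0$ is the Bessel function. Away from the centre, $(\Delta-k^2)G$ is then a bounded multiple of $G$. If $kd_N<1$, put $G=\log(\varrho/d_N)$. In both cases cut $G$ off smoothly between $d_N/2$ and $d_N$. With $\beta^2=k\sqrt N+N$ we have, away from the centre,
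\[
 |G|^2\le\frac C{k\varrho},\qquad k\norm G+\norm{(\Delta-k^2)G}\le C\beta.
\]
It follows that $\norm{\bar a_n^{1/2}G}\le Ck^{-1/2}$. By \eqref{ratio},
\[
 \norm{a^{-1/2}VG}\le C\sum_{n\le k}(k/n)^{0.9}k^{-1/2}\le C\sqrt k.
\]
On the annuli in \eqref{neck}, $G=\log|\zeta_i|+g_i+O(r^{1/5})$ with $|g_i|\le C\log N$.

Apply Green's formula to $u$ and $G$ outside these annuli, and sum over the disjoint supports. By \eqref{tip} and \eqref{helm}, the numbers $\alpha_i-q_ig_i$ have $\ell^2$ norm at most $C\beta$. Since $|\log r|=cN$, \eqref{neck} gives $\norm q_{\ell^2}\le C\beta/N$.

Define $\tilde u=u-q_iG$ outside the annuli, and join it across them to the constants $\alpha_i-q_ig_i$. This is a function on the old surface, with the same boundary data as $u$. The subtracted terms change the norms in \eqref{helm} by at most
\[
 C\beta^2/N=C(kN^{-1/2}+1)=o(k).
\]
They change $\norm u$, $k^{-1}\norm{\de u}$ and $|u|_a$ by $o(1)$, as $\int_{|\zeta_i|>\sqrt r}a|\de G|^2\le C(k+k^{0.9}N)$. The joining, the change of metric, and measuring $d$ from the base points instead of the tips cause errors exponentially small in $H^{-1}$. We remove these with $(\Delta+k^2)^{-1}$ as before.

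Now \eqref{rellich} on the old surface, with $\chi$ vanishing only near the old tips, gives \eqref{done} for $\tilde u$. The discarded parts of the handles carry norm $o(1)$, by \eqref{sob}. Hence \eqref{goal} holds.

\subsection{The new cone}
It remains to prove \eqref{goal} on the cone added in (A).

Let first $k\le\sigma^{1/5}$, and let $u_0$ be the mean of $u$. The energy bound gives $\norm{u-u_0}\lesssim k\sigma^{-1/2}$. By \eqref{sob}, $u-u_0$ is therefore $o(1)$ both on the cone and on its boundary. Test the equations with the indicator of the cone and its bath nodes, whose total mass tends to zero. This gives $u_0=o(1)$, and \eqref{seen} completes the estimate.

For $k\ge\sigma^{1/5}$ we have \eqref{wall}. The cone carries the potential $U=\sigma\rho^{-1/2}+\sum_na_n$, where the sum runs over the ring bath and is at most $2\sigma$. Thus $-\rho U'\ge U/6$. In \eqref{rellich} with $V=U$, the first integral is therefore at least
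\[
 \tfrac16k^2\norm u^2+\tfrac{11}6\int(k^2-U)|u|^2.
\]
The last integral equals $\norm{\de u}^2-\Re\int h\bar u-\Re\int_{\bd X}\bd_\rho u\,\bar u$. So \eqref{done} follows whenever $\norm h\lesssim k(E+\theta+o(1))$.

If $k\le\Omega$, this applies to the non-radial part of $u$, on which the new link and the ring bath act only through $U$. The radial part has norm $\lesssim E/\sqrt\theta+\theta$, by \eqref{seen} and the Poincar\'e inequality on the rings. Its trace is controlled by the wall bath.

If $k\ge\Omega$, it applies to all of $u$. Indeed, the rank one part of the new link has norm $3\sigma/2\lesssim\theta k$. Since $Q_n$ is independent of $n$ for $n\ge\Omega/2$, \eqref{pv} bounds the second sum in \eqref{force} by $O(\theta k)+o(k)$. This completes the proof of Theorem~\ref{obs}.\qed

\section{Tuning of the eigenvalues}\label{tuning}

In this section we assume that, for all large $k$,
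\begin{equation}\label{dense}
 \#\{j:|\lambda_j-k^2|\le\eps kW/100\}\ge2C_2k.
\end{equation}
If $T$ satisfies \eqref{W}, then $s^2T$ satisfies \eqref{dense} for all small $s>0$.

\subsection{Standard blocks}
The operator $K$ does not depend on the matrices $B_n$ or on the number of inner nodes. We now choose these in terms of $K$, for large $n$. Constants $C_L$ are absolute and independent of $\eps$ and $W$.

Let $1/W$ be an even integer. Choose $s_j$ with $|s_j-jW|<W/10$ and $s_j^2\notin\operatorname{spec}K$. Let $\mathcal H_j$ be the spectral subspace of $K$ for the \emph{window} $[s_j^2,s_{j+1}^2)$. We assign this window to block $n$ if $n-\frac12\le jW<n+\frac12$.

Put $\delta=1/(100L)$. Group the windows of block $n$ into at most $2/\delta$ runs of frequency length at most $\delta$. For each run let $\Pi$ be the spectral projection for all windows within frequency distance $\delta$ of it. Let $P_n$ project onto $\mathcal L_n$. By \eqref{obseq}, $\norm\psi\le2L\norm{P_n\psi}$ on $\operatorname{ran}\Pi$. Hence $\operatorname{rank}\Pi\le C_1n$, and
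\begin{equation}\label{lift}
 D=P_n\Pi(\Pi P_n\Pi)^{-1}\quad\text{satisfies}\quad\Pi D=1,\quad\norm D\le2L.
\end{equation}
With $C_2=3C_1/\delta$ we may therefore take $1+\sum_j\dim\mathcal H_j$ inner nodes. Apply Lemma~\ref{nested} to them, with the eigenvalues $(jW)^2-n^2$ of multiplicities $\dim\mathcal H_j$. Identify each eigenspace $\mathcal H_j'\subset\mathcal D_n$ with $\mathcal H_j$ by a real isometry.

Define the \emph{centres}
\[
 \lambda_j^-=(j-2)^2W^2,\qquad\lambda_j^+=(j+\tfrac{10}3)^2W^2,\qquad\lambda_n^e=(\tfrac n2+\tfrac23W)^2.
\]
Their square roots are distinct points of $\frac13W\mathbb Z$. To $\lambda_j^\pm$ we attach a complex symmetric matrix parameter $p_j^\pm$ on $\mathcal H_j$, and to $\lambda_n^e$ a scalar $p_n^e$. At a centre $k^2$ the parameter has norm at most $\eps kW$.

On $\mathcal H_j$ put $\mathsf c=((\lambda_j^+-K)/(\lambda_j^+-\lambda_j^-))^{1/2}$ and $\mathsf s=(1-\mathsf c^2)^{1/2}$. Both are at least $1/2$. On $\mathcal H_j\oplus\mathcal H_j'$ define
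\begin{equation}\label{model}
 \mathsf M_j(p)=\begin{pmatrix}\mathsf c&\mathsf s\\-\mathsf s&\mathsf c\end{pmatrix}
 \begin{pmatrix}\lambda_j^-+p_j^-&\mathsf q\\\mathsf q^{\mathsf T}&\lambda_j^++p_j^+\end{pmatrix}
 \begin{pmatrix}\mathsf c&-\mathsf s\\\mathsf s&\mathsf c\end{pmatrix}
 =\begin{pmatrix}K&\mathsf G_j\\\mathsf G_j^{\mathsf T}&\mathsf B_j\end{pmatrix}.
\end{equation}
Here $\mathsf q=-\frac12\mathsf c^{-1}(\mathsf cp_j^-\mathsf c+\mathsf sp_j^+\mathsf s)\mathsf s^{-1}$, which makes the upper left entry equal to $K$. The block is \emph{standard} if
\begin{equation}\label{standard}
 B_n=(\lambda_n^e+p_n^e)\oplus\begin{pmatrix}n^2&\sum_jD\mathsf G_j\\(\sum_jD\mathsf G_j)^{\mathsf T}&\bigoplus_j\mathsf B_j\end{pmatrix}
 \quad\text{on }\mathbb Ce_n\oplus\mathcal L_n\oplus\mathcal D_n.
\end{equation}

\begin{lemma}\label{positive}
For small $W$ and large $n$, the matrix \eqref{standard} is produced by conductances $c(p)$, affine in $p$, with $c(0)>0$ and $|c(p)-c(0)|\le c(0)/2$.
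\end{lemma}
\begin{proof}
The conductance from a node $a$ to the anchor must be $(\lambda_n^e+p_n^e)m_a$, minus the conductance to its bath node if it has one. The latter is at most $\theta n^2m_a$, by \eqref{count}. This proves the claim for the anchor.

The part $\lambda_n^e\oplus n^2$ of $B_n$ gives each pair of nodes a conductance of at least $n^6m_am_b/(3C_2)$. The operator from Lemma~\ref{nested} adds at least $-n^5m_am_b/C_2$. The rest of $B_n$, which includes all dependence on $p$, has norm at most $C_LnW$. As all masses are at least $n^{-5}$, it contributes at most $C_LWn^6m_am_b$ in modulus.
\end{proof}

Around each centre $k^2$ with a parameter of positive size $l$, choose a disc of radius between $kW/5$ and $kW/4$ whose boundary misses $T$. By \eqref{dense} we can select $l$ elements of $T$ within $\eps kW/100$ of the centre. We label the discs by $i$, and write $p_i$ for the parameter and $T_i$ for the diagonal matrix of the selected elements. Put $\norm{\cdot}_i=\norm\cdot/(\eps kW)$.

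Let $v_i$ be a real orthonormal basis of the corresponding eigenspace of $\mathsf M_j(0)$, or $v_i=e_n$. We need functionals $\pi_i$, called \emph{probes}, which annihilate constants and satisfy $\pi_i(v_i)=1$. For $\lambda_j^\pm$ take inner products with vectors in $\mathcal H_j'$; by \eqref{model} we can achieve $\norm{\pi_i}\le2$. For $\lambda_n^e$ take $\langle e_n,\psi-\nu_0(\psi)\rangle$.

\begin{lemma}\label{high}
The constants $\eps$ and $W$ can be chosen so that the following holds if all blocks beyond a fixed one are standard. At high energies the boundaries of the discs lie in the resolvent set of $H(p)$, and for real $p$ the discs contain all the spectrum. The Riesz subspace of each such disc has a basis $\Phi_i(p)$ in which $H(p)$ has the matrix
\begin{equation}\label{eff}
 T_i+p_i+R_i(p),\qquad\sup_p\norm{R_i(p)}_i<\tfrac14,
\end{equation}
and
\begin{equation}\label{probe}
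 \sup_p\norm{\pi_i(\Phi_i(p))-1}<\tfrac18.
\end{equation}
The basis is holomorphic in $p$, real for real $p$, and orthonormal for the bilinear product. The energy from which this holds is uniform in each operation.
\end{lemma}
\begin{proof}
Let $H_0$ act as $\mathsf M_j(0)$ on the spaces $\mathcal H_j\oplus\mathcal H_j'$ and as $\lambda_n^e$ on the vectors $e_n$ of the standard blocks. On the remaining finite-dimensional space let it act as the switched-off operator. Its high spectrum consists of centres. Write $H(p)=H_0+Z+Y$, where $Z$ is the direct sum of the $\mathsf M_j(p)-\mathsf M_j(0)$ and the $p_n^e$.

Fix a centre $k^2$, possibly of size zero, and put $S=(|H_0-k^2|+kW)^{-1/2}$. Then $\norm{SZS}=O(\eps)$ with an absolute constant. We claim that
\begin{equation}\label{Y}
 \norm{SYS}\le C_L\sqrt W+o(1).
\end{equation}
The form $Y$ has three parts.

The first is $\sum_j(D-1)\mathsf G_j$ and its transpose. Here $\norm{\mathsf G_j}=O(jW^2)$, and the maps $D$ combine to an operator of norm at most $C_L$. If $|jW-k|\le\delta/10$, then by \eqref{lift} the range of $(D-1)\mathsf G_j$ lies at frequency distance at least $\delta/2$ from $k$, where $S$ has norm at most $C_Lk^{-1/2}$. For the other $j$ we have $\norm{\mathsf G_jS}\le C_LW\sqrt k$. Since $\norm S\le(kW)^{-1/2}$, both cases contribute at most $C_L\sqrt W$.

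The second part is $-2\theta\sum_nn\Re\langle y_n,\Lambda e_n\rangle\langle e_n,\psi\rangle$. The terms with $|n/2-k|\ge\sqrt k$ contribute $o(1)$, because there $n\norm{Se_n}\le Ck^{1/4}$. For the remaining $O(\sqrt k)$ values of $n$, let $\psi$ lie in the spectral subspace of $K$ below $4k^2$. Then $\norm{n^2A_nu}\le Ck^{3/2}\norm\psi$, by \eqref{CS} and \eqref{sob}. The node equations bound the joint norm of these $y_n$ by
\[
 Ck^{-1/4}\norm\psi+Ck^{-2}\norm{(K-k^2)\psi}.
\]
Above $4k^2$ we have $S=O(1/k)$. So the map to these $y_n$, composed with $S$, has norm $o(k^{-1/2})$, and the contribution is again $o(1)$.

The third part consists of the anchor terms and finitely many terms bounded by $C(\norm\psi^2+\norm u_{\bd X}^2)$. By \eqref{obseq}, the trace on $\bd X$ is uniformly bounded on spectral subspaces of $K$ of unit frequency length. Hence the square of the norm of the trace composed with $S$ is at most $C\sum_n(|n^2-k^2|+k)^{-1}=o(1)$. Moreover, if $w_n$ is the component of $\psi$ in block $n$, then
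\[
 \Bigl|\sum_{n,a}c_aw_n(a)\Bigr|\le C\sum_n\norm{w_n}\le C\sqrt k\,\norm\psi+\frac C{\sqrt k}\Bigl(\sum_nn^2\norm{w_n}^2\Bigr)^{1/2}.
\]
This functional composed with $S$ is bounded uniformly in $k$. So the third part contributes $o(1)$, and \eqref{Y} follows.

Put $\eta=\norm{S(Z+Y)S}$. Let $|z-k^2|\le10kW$, with $z$ at distance at least $kW/10$ from the centres. Then $S^{-1}(H_0-z)^{-1}S^{-1}$ is bounded by an absolute constant, so the Neumann series for $(H(p)-z)^{-1}$ converges if $\eta$ is small. This locates the spectrum.

Let $P$ be the Riesz projection of the disc, and put $\Phi_i=Pv_i(v_i^{\mathsf T}Pv_i)^{-1/2}$. Integrating the series gives $\norm{S^{-1}(\Phi_i-v_i)}=O(\eta\sqrt{kW})$. It also shows that the matrix of $H(p)$ is
\[
 k^2+v_i^{\mathsf T}(Z+Y)v_i+O(\eta^2kW).
\]
Here $v_i^{\mathsf T}Zv_i=p_i$. Choosing first $\eps$ and then $W$ small, we obtain \eqref{eff}. The bound on $\Phi_i-v_i$ and the trace estimate give \eqref{probe}.
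\end{proof}

\subsection{Tuned systems}
Consider a system in which each conductance between terminals depends affinely on finitely many components of $p=(p_i)$. We form $K$ at $p=0$. The components belong to a locally finite family of disjoint discs whose boundaries miss $T$. Disc $i$ has selected elements $T_i$ of $T$, and $p_i$ ranges over the unit ball of a norm $\norm\cdot_i$ on complex symmetric matrices. One disc contains only the simple eigenvalue $0$ and has no parameter. Elements of $T$ not selected, counted with multiplicity, are \emph{missing}.

The system is \emph{tuned} if the following conditions hold.
\begin{enumerate}
\item[(i)] All but finitely many blocks are standard, with their discs and norms chosen as above. The conclusions of Lemma~\ref{high}, apart from \eqref{probe}, hold at all energies.
\item[(ii)] A disc containing missing elements belongs to a block none of whose nodes has been converted, and it satisfies \eqref{probe}.
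\item[(iii)] All conductances are positive at the point $p^*$ defined below.
\item[(iv)] The anchor contains a node $o$, the \emph{reservoir}, linked to all its other terminals. At $p^*$, the total conductance at $o$ divided by $m_o$ is smaller than every missing element.
\end{enumerate}
By \eqref{eff} and Cauchy's estimate, $p\mapsto-R(p)$ is a contraction of the real ball $\sup_i\norm{p_i}_i\le\frac12$. Let $p^*$ be its fixed point. Then \emph{the spectrum of $H(p^*)$ consists exactly of the selected elements of $T$}.

All our bases are obtained from Riesz projections. By Lemma~\ref{conv}, each $R_i$ is therefore continuous in the product topology. If the $R_i$ are perturbed, and the perturbation tends to zero uniformly in $p$ for each fixed $i$, then the fixed points converge componentwise. Indeed, each accumulation point is a fixed point of $-R$.

\begin{lemma}\label{step}
Apply one of the operations to a tuned system. In {\rm(A)} assume that the node is not $o$ and does not belong to a block whose discs contain missing elements. In {\rm(B)--(D)} operate on links independent of $p$, with small conductance in {\rm(B)}. For parameters close to the limit, the high blocks can be chosen so that the new system is tuned. Any given finite set of discs and selections can be retained, and $H(p^*)$ converges in the norm resolvent sense to the old operator.
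\end{lemma}
\begin{proof}
Fix a frequency beyond which the old blocks are standard and Theorem~\ref{obs} holds uniformly. Beyond it, rebuild all blocks as standard blocks for the new $K$. By Lemma~\ref{conv}, the spectral projection of each fixed window converges. For such a window we eventually retain its end points, discs and selections, and we transport the identification $\mathcal H_j\cong\mathcal H_j'$ along the converging projections. Then every fixed conductance converges. Lemma~\ref{conv} gives convergence of $H(p)$, uniformly in $p$ by compactness of the product of the balls.

Project the old bases to the new Riesz subspaces and orthonormalise them. For each fixed disc, $R_i$ and $\pi_i(\Phi_i)$ converge uniformly, so the strict inequalities persist. On bounded intervals no spectrum appears outside the discs. We use these bases up to an energy which tends to infinity sufficiently slowly, and Lemma~\ref{high} above it. This proves (i) and (ii). The convergence of $p^*$ and Lemma~\ref{positive} give (iii) and (iv).
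\end{proof}

\begin{lemma}\label{split}
Let $\lambda$ lie outside $T$ and the discs of a tuned system, and let $t_1\le\dots\le t_l$, $l\ge1$, be the missing elements below $\lambda$. There is a tuned system in which they are selected too. Its operator $H(p^*)$ is arbitrarily close, in the norm resolvent sense, to the direct sum of the old one and $\operatorname{diag}(t_1,\dots,t_l)$. Its reservoir can be given arbitrarily small mass.
\end{lemma}
\begin{proof}
Split $o$ into $l+1$ nodes, one of which is the new reservoir. Distribute the links of $o$ and its weight in $\nu_0$ in proportion to the masses. Let $t(p)$ be the old total conductance at $o$ divided by $m_o$. The functions of mean zero on the new nodes decouple exactly, with eigenvalue $t(p)$.

Add the links of Lemma~\ref{nested} for the numbers $t_a-t(p)$. By (iv) they are positive at $p^*$. We obtain exactly the stated direct sum, with real normalised eigenvectors $d_1,\dots,d_l$, and $K$ only acquires a finite-dimensional summand. The ratio in (iv) for the new reservoir is a weighted mean of $t(p^*)$ and the $t_a$, so it is less than $\lambda$.

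Put small discs around those $t_a$ which lie in no disc. For each disc that has received new elements, add the operator
\[
 \sum_{a,b}p'_{ab}\,d_a\otimes d_b+\sum_{a,b}p''_{ab}\,(d_a\otimes\pi_{i,b}+\pi_{i,b}\otimes d_a).
\]
Here the $d_a$ belong to that disc, $p'$ is symmetric, and the second sum is absent for a new disc. By \eqref{polar}, this only changes links within the anchor and links from block nodes to the anchor. All of these have positive conductance at $p^*$. As the new norm take the maximum of the old norm, $\norm{p'}/\tau$ and $\norm{p''}/\tau$.

Let $\tau\to0$. By first order perturbation theory, the new entries of the matrix of $H(p)$ are $\operatorname{diag}(t_a)+p'+O(\tau^2)$ and $p''\pi_i(\Phi_i)+O(\tau^2)$. So \eqref{probe} gives \eqref{eff} for these entries. The old entries of each fixed disc change by $O(\tau)$, and the high discs are covered by Lemma~\ref{high}. The conductances at the fixed point converge. Hence (i)--(iv) hold for small $\tau$.

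Finally, $t(p)$ depends on infinitely many $p_n^e$, but through a uniformly convergent series. We truncate this series so far out that the strict inequalities are preserved.
\end{proof}

\section{Realisation of a prescribed spectrum}\label{realisation}

We begin with the necessary condition.

\begin{lemma}\label{necessary}
If the Neumann Laplacian of a $d$-dimensional manifold $M$ has discrete spectrum, then there are $c,\ell>0$ such that $[k,k+\ell]$ contains at least $ck^{d-1}$ of the numbers $\sqrt{\lambda_j}$ for all large $k$.
\end{lemma}
\begin{proof}
Embed a small ball of $M$ isometrically in a closed manifold, with eigenvalues $\mu_i$ and orthonormal eigenfunctions $\phi_i$. Let $0\le\chi\le1$ be a non-zero cut-off function in the ball. By H\"ormander's theorem \cite{Ho}, $\sum_{\mu_i\le k^2}|\phi_i(x)|^2=c_dk^d+O(k^{d-1})$ uniformly in $x$.

For a large fixed $\ell_0$, the spectral projection $\Pi$ for $[k^2,(k+\ell_0)^2]$ thus has rank at most $Ck^{d-1}$, while $\operatorname{tr}\Pi\chi^2\Pi\ge ck^{d-1}$. Hence $\norm{\chi u}\ge c'\norm u$ on a subspace of $\operatorname{ran}\Pi$ of dimension at least $c'k^{d-1}$. On it, $\norm{(\Delta_M-k^2)\chi u}\le Ck\norm{\chi u}$. The spectral theorem gives the claim.
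\end{proof}

\begin{theorem}\label{main}
For a sequence $T$ of numbers $0=\lambda_0<\lambda_1\le\lambda_2\le\dots\to\infty$ the following are equivalent.
\begin{enumerate}
\item[(a)] $T$ is the spectrum, with multiplicities, of the Neumann Laplacian on a connected Riemannian manifold of dimension at least two.
\item[(b)] $T$ satisfies \eqref{W} for some $c,\ell>0$.
\item[(c)] $T$ is the spectrum, with multiplicities, of the Neumann Laplacian on a smooth connected oriented surface, whose area can be taken arbitrarily small.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{necessary}, it remains to show that (b) implies (c). It suffices to realise $s^2T$, for small $s$, on a surface of area at most $1$, and then to multiply the metric by $s^2$. So we assume \eqref{dense}.

\emph{The induction.} Start from the tuned system consisting of one node $o$ of mass $1/2$, with $\nu_0=\delta_o$. Round $t$ consists of the following steps.

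First choose $m_t\ge2^t$ so large that deleting the nodes of frequency at least $m_t$ changes $(H(p^*)+1)^{-1}$ by less than $2^{-t}$. Next apply Lemma~\ref{split} with $\lambda>(m_t+2)^2$. This is possible because, by \eqref{dense}, there are arbitrarily high missing elements between the discs. The blocks below $m_t$ then have no missing elements.

Call \emph{active} all nodes except the new reservoir and those of frequency at least $m_t$. The \emph{active network} consists of the surface, the active nodes and the links among them. Apart from the arbitrarily small errors in Lemma~\ref{split}, the splitting adds to the full and to the truncated network only summands with spectrum above $m_{t-1}^2$. The total conductance at the new reservoir tends to zero with its mass. So if this mass is small, the resolvents of the old system, the new system and the active network differ by $O(2^{-t})$.

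Apply (A) to the active nodes one after another. Then set aside, as links independent of $p$, all active links not between terminals, and a fraction close to $1$ of the value at $p^*$ of each active link between terminals. The remainders stay as links depending on $p$, and they are positive at $p^*$. Divide the links set aside into finitely many of small conductance, and apply (B) to each. Finally apply (C) and (D) to their sum.

By Lemma~\ref{step}, the system remains tuned. By Lemma~\ref{conv}, the errors in these finitely many operations can be made arbitrarily small, both for the system and for the active network without the remainders. The latter has become a surface $X_t$ without nodes or links. Let $H_t$ be the tuned operator after the round, and put $\mathcal R_t=(\Delta_{X_t}+1)^{-1}$. We have
\begin{equation}\label{cauchy}
 \norm{(H_t+1)^{-1}-(H_{t-1}+1)^{-1}}+\norm{(H_t+1)^{-1}-\mathcal R_t}=O(2^{-t}).
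\end{equation}
The spectrum of $H_t$ agrees with $T$ below $m_t^2$. Hence $\mathcal R_t$ converges in norm to a compact operator $\mathcal R$ whose non-zero eigenvalues are exactly the numbers $(1+\lambda_j)^{-1}$. In particular, $X_t$ is connected for large $t$.

\emph{The limit surface.} Let $U_t\subset X_t$ be the union of the feet of later handles. The map $\mathcal R_t$ is compact from $L^2$ to $H^1(X_t)$. By taking the later values of $N$ large, we can therefore arrange that
\begin{equation}\label{feet}
 \operatorname{area}U_t\le2^{-t},\qquad\norm{\mathcal R_tf}_{H^1(U_t)}\le2^{-t}\norm f.
\end{equation}
Later feet avoid the transition annuli of earlier ones, so any two feet are disjoint or nested. The tip bath of a handle lies inside its feet. The maximal later feet in $X_t$ thus come from boundary links, from the tip baths of $X_t$ and from finitely many ring nodes. We let the collar widths in (B) and the mollification radii in (C) tend to zero. Then these feet accumulate only at $\bd X_t$ and at the tips of $X_t$.

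Let $M_t$ be the interior of $X_t$ without $U_t$ and the conical points. It is a smooth open surface, connected for large $t$, which is never changed again. Hence $M=\bigcup_tM_t$ is a smooth connected oriented surface of area at most $1$. By \eqref{feet}, $\mathcal R$ acts in $L^2(M)$.

\emph{Identification of the operator.} Let $f\in L^2(M)$, $u_t=\mathcal R_tf$ and $u=\mathcal Rf$. Then $u\in H^1(M)$, and $1_{M_t}\de u_t\to\de u$ weakly in $L^2(M)$. Let $v\in H^1(M)$ be bounded. The transition annulus of each maximal foot in $U_t$ belongs to $M$, with the same conformal structure as in $X_t$. So we can extend $v|_{M_t}$ over that foot with the same bound, and with energy at most an absolute multiple of the energy of $v$ on the annulus. Since points have capacity zero, this gives $v_t\in H^1(X_t)$ with norm bounded independently of $t$.

Test the equation of $u_t$ with $v_t$. By \eqref{feet} the integrals over $U_t$ tend to zero, and we obtain
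\[
 \int_M\bigl(\langle\de u,\de v\rangle+u\bar v\bigr)=\int_Mf\bar v.
\]
Bounded functions are dense in $H^1(M)$. Therefore $\mathcal R=(\Delta_M+1)^{-1}$.
\end{proof}

We return to the graph models from which we started.

\begin{corollary}\label{cor}
Let $H_G$ be a Laplacian on a compact metric graph with arbitrary self-adjoint vertex couplings, and assume that its lowest eigenvalue $\mu_0$ is simple. Let $Y$ be a compact connected Riemannian manifold of positive dimension. Then $(H_G-\mu_0)\otimes1+1\otimes\Delta_Y$ is unitarily equivalent to the Neumann Laplacian of a connected surface.
\end{corollary}
\begin{proof}
The resolvent of $H_G$ differs by finite rank from that of the decoupled Dirichlet operator. Hence the square roots of the eigenvalues of $H_G-\mu_0$ have gaps bounded by some $\ell$. Each eigenvalue of $\Delta_Y$ below $k^2$ then yields an eigenvalue of the sum with square root in $[k,k+\ell]$. There are at least $ck$ of them, so \eqref{W} holds.
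\end{proof}

\begin{remark}
Condition \eqref{W} holds for $\lambda_j=j$. It also holds for $0$ followed by the squares $k^2$ with multiplicity $k$, and for $0$ followed by the positive ordinates of the zeros of the Riemann zeta function. It fails for $0$ followed by the primes, since it implies that there are at least $c\lambda$ terms below $\lambda$.
\end{remark}

\begin{remark}
The surface in Theorem~\ref{main} is incomplete and has infinitely many handles. The theorem does not characterise the spectra of complete manifolds or of Euclidean domains. It also leaves open whether the condition of Lemma~\ref{necessary} is sufficient in a prescribed dimension $d\ge3$. Our proof of Lemma~\ref{positive} uses that a block has only $O(n)$ nodes.
\end{remark}

\end{document}
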